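\documentclass[11pt,letterpaper]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}

\title[Collapsing trajectories and breakdown]{Collapsing trajectories and breakdown of Euler-Arnold equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bauer, Preston and Valletta that radial solutions of the EPDiff equation on $\R^n$ with inward pointing momentum break down in finite time, for Sobolev metrics of order one and, when $n\ge3$, of order two. The Cauchy-Schwarz inequality and an induction show that a particle starting away from the origin would otherwise reach the origin in finite time. This requires only a lower bound on the Green function, and involves neither special functions nor a comparison equation. For the non-homogeneous metric the same proof gives breakdown for every real order $\frac12\le k<\frac n2+1$.
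\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Following Arnold~\cite{Arnold}, many equations of fluid mechanics can be read as geodesic equations of right-invariant metrics on diffeomorphism groups. For the Sobolev metric of order $k$ on $\Diff(\R^n)$ one obtains the EPDiff equation
\begin{equation}\label{eq:EPDiff}
\Omega_t+\nabla_U\Omega+(\nabla U)^T\Omega+\dv(U)\,\Omega=0,\qquad \Omega=(\sigma-\Delta)^kU,
\end{equation}
for a velocity field $U$ and its momentum $\Omega$. The metric is called homogeneous if $\sigma=0$ and non-homogeneous if $\sigma=1$. For $n=k=1$ these two choices give the Hunter-Saxton~\cite{HS} and Camassa-Holm~\cite{CH} equations.

The method of Ebin and Marsden~\cite{EM} shows that the non-homogeneous equation is locally well-posed for $k\ge\frac12$, and globally well-posed for $k>\frac n2+1$; see~\cite{BEK}. In the opposite direction, wave breaking for the Camassa-Holm equation is classical~\cite{CH,CE}. In higher dimensions breakdown was proved by Chae and Liu~\cite{CL} for $k=0$, and by Li, Yu and Zhai~\cite{LYZ} for $k=\sigma=1$. Bauer, Preston and Valletta~\cite{BPV} then treated $k=1$ in all dimensions and $k=2$ in dimensions $n\ge3$, for both values of $\sigma$, and conjectured that breakdown occurs whenever $k<\frac n2+1$.

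Their proof compares a weighted Jacobian of the flow with a solution of the Liouville equation, by means of a comparison theorem for ODEs in a Banach space. This calls for differential inequalities on the Green function. For $(1-\Delta)^2$ these are verified by computing the Green function in terms of Bessel functions and then estimating ratios of Bessel functions. A streamlined version of the comparison, combined with hypergeometric identities, covers $\sigma=0$ and $1\le k<\frac n2+1$; see~\cite{BPV2} for integer $k$ and the work of Bauer, Habermann, Preston and Valletta~\cite{BHPV} for real $k$. For $\sigma=1$, breakdown at orders other than $0,1,2$ is listed as unknown in~\cite{BHPV}.

\subsection{Main Contributions}
For radial fields $U=u(t,r)\partial_r$ and $\Omega=\omega(t,r)\partial_r$ (odd functions, if $n=1$), equation~\eqref{eq:EPDiff} becomes
\begin{equation}\label{eq:radial}
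\omega_t+u\omega_r+2u_r\omega+\tfrac{n-1}{r}u\omega=0,\qquad \omega\,\partial_r=(\sigma-\Delta)^k(u\,\partial_r).
\end{equation}
We write $\gamma$ for the radial flow, so that $\gamma_t(t,r)=u(t,\gamma(t,r))$ and $\gamma(0,r)=r$. The purpose of this article is to give an elementary proof of the following result.

\begin{theorem*}[Theorems~\ref{thm:hom} and~\ref{thm:nonhom}]
Let $n\ge1$ and $1\le k<\frac n2+1$, and assume that either
\begin{itemize}
\item $\sigma=0$, $k\in\{1,2\}$ and $\int_0^\infty s^{2k-2}|\omega_0(s)|\,ds<\infty$, or
\item $\sigma=1$ and $U_0=u_0\partial_r\in H^\infty(\R^n,\R^n)$.
\end{itemize}
If the initial momentum $\omega_0$ is nonzero and $\omega_0\le0$, then the solution of~\eqref{eq:radial} has a finite maximal time of existence $T$, and $\gamma_r(t,0)\to0$ as $t\nearrow T$. In particular the $C^1$ norm of $u$ is unbounded on $[0,T)$.
\end{theorem*}

The cases $k=1$, $n\ge1$ and $k=2$, $n\ge3$ make up the main theorem of~\cite{BPV}, with the same classes of initial data. (The stationary solution $\omega_0=0$ is tacitly excluded there.)

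\subsection*{The idea of the proof}
The integral of $\sqrt{r^{n-1}|\omega|}$ between two particles does not change in time. By the Cauchy-Schwarz inequality, the momentum between them must therefore be large once both are near the origin, and this momentum drives the inner particle further in. With $\eps=n+2-2k>0$, the resulting estimate for $0<a<b\le R$ is
\[
-\frac{\partial}{\partial t}\ln\gamma(t,a)\ \ge\ \frac{c_R}{\gamma(t,b)^{\eps}}\Big(\int_a^b\sqrt{s^{n-1}|\omega_0(s)|}\,ds\Big)^2 .
\]
We apply it to consecutive members of a decreasing sequence of labels with a positive limit. Each particle forces the next one closer to the origin by a fixed factor, and the times needed for these steps form a convergent geometric series. The limiting particle would thus reach the origin in finite time, which a flow of diffeomorphisms does not allow. This is Theorem~\ref{thm:general}. The bound on the Green function that it needs is read off from the heat kernel when $\sigma=1$, and from an elementary formula when $\sigma=0$. A continuation argument then shows that $\gamma_r$ degenerates at $r=0$.

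\subsection*{Relation to earlier work}
The particle formulation of~\eqref{eq:radial} and the functional setting for $\sigma=0$ are those of~\cite{BPV}; we rederive what we need of them. The invariant above is the radial form of the Casimir $\int\sqrt m\,dx$ of the Camassa-Holm equation; see, e.g.,~\cite{CH,CM}. The device of following a sequence of characteristics whose limit is forced into the origin is taken from Choi, Kiselev and Yao~\cite{CKY}, who used it for a model of the Boussinesq system. Our contribution is the inequality that makes this device available for EPDiff, together with the observation that a lower bound on the Green function suffices for it. The resulting criterion also applies to every kernel allowed in the general breakdown theorem of~\cite[Section~5]{BPV}; see Proposition~\ref{prop:BPV}.

\subsection{Structure of the Article}
Section~\ref{sec:background} contains the bound on the Green function, and Section~\ref{sec:radial} the particle formulation. In Section~\ref{sec:general} we prove the general breakdown result, and in Section~\ref{sec:EPDiff} we deduce the theorem above. Section~\ref{sec:conclusion} discusses geodesic completeness and what remains open. Appendix~\ref{app} supplies the routine arguments for local existence and continuation.

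\section{Analytic background material}\label{sec:background}
Throughout we set $\eps=n+2-2k$, except in Section~\ref{sec:general}, where $\eps$ is any positive number. We write the inverse of the inertia operator on radial fields as
\begin{equation}\label{eq:green}
u(r)=\int_0^\infty\delta(r,s)\,s^{n-1}\omega(s)\,ds,\qquad\delta(r,s)=\delta(s,r).
\end{equation}
For $U=u\partial_r$ we have $\dv U=r^{1-n}(r^{n-1}u)'$ and $\Delta U=(\dv U)'\partial_r$. Hence $-\Delta U=\omega\partial_r$ is solved by $u(r)=r^{1-n}\int_0^rx^{n-1}\int_x^\infty\omega(s)\,ds\,dx$. Exchanging the integrals, and then composing this operator with itself, gives the kernels for $\sigma=0$ used in~\cite{BPV}: for $r\le s$,
\begin{equation}\label{eq:homkernels}
\delta(r,s)=\frac{rs^{1-n}}{n}\quad(k=1),\qquad
\delta(r,s)=\frac{rs^{3-n}}{2n(n-2)}-\frac{r^3s^{1-n}}{2n(n+2)}\quad(k=2,\ n\ge3).
\end{equation}
For $\sigma=1$ we will not need a closed formula.

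\begin{lemma}[Lower bound for the Green function]\label{lem:green}
For $\sigma=1$ and any real $k>0$, the operator $(1-\Delta)^{-k}$ acts on radial $H^\infty$ fields by a formula of the form~\eqref{eq:green}. Its kernel and the kernels~\eqref{eq:homkernels} are positive for $r,s>0$, and for each $R>0$ there is a $c>0$ such that
\begin{equation}\label{eq:lower}
\delta(r,s)\ge c\,r s^{1-\eps}\qquad\text{for }0<r\le s\le R.
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:homkernels} take $c=\frac1n$ and $c=\frac{2}{n(n^2-4)}$, respectively. For $\sigma=1$ we use the standard identity
\[
(1-\Delta)^{-k}=\frac1{\Gamma(k)}\int_0^\infty\tau^{k-1}e^{-\tau}e^{\tau\Delta}\,d\tau,
\]
which on the Fourier side is the definition of the Gamma function. Apply it to the bounded field $\Omega(s\theta)=\omega(s)\theta$, where $\theta\in S^{n-1}$, and take the first component at the point $re_1$. The heat kernel between $re_1$ and $s\theta$ is $(4\pi\tau)^{-n/2}e^{-(r^2+s^2)/4\tau}e^{rs\theta_1/2\tau}$. Symmetrizing under $\theta\mapsto-\theta$, we obtain~\eqref{eq:green} with
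\begin{equation}\label{eq:heat}
\delta(r,s)=\frac{(4\pi)^{-n/2}}{\Gamma(k)}\int_0^\infty\tau^{k-1-\frac n2}\,e^{-\tau}e^{-\frac{r^2+s^2}{4\tau}}\int_{S^{n-1}}\theta_1\sinh\Big(\frac{rs\theta_1}{2\tau}\Big)\,d\theta\,d\tau .
\end{equation}
This is positive (possibly infinite when $r=s$), since $\theta_1\sinh(x\theta_1)\ge x\theta_1^2$ for $x\ge0$. If $r\le s\le R$, keep only the range $s^2\le\tau\le2s^2$, where the product of the two exponentials is at least $e^{-2R^2-1/2}$. This gives
\[
\delta(r,s)\ge c'\,rs\int_{s^2}^{2s^2}\tau^{k-2-\frac n2}\,d\tau=c\,rs^{1-\eps}.\qedhere
\]
\end{proof}

\section{The radial EPDiff equation}\label{sec:radial}

\subsection{Momentum transport formulation}
Let $u$ be a smooth solution of~\eqref{eq:radial}. Its flow fixes $r=0$ and satisfies
\begin{equation}\label{eq:jac}
\partial_t\ln\gamma_r(t,r)=u_r\big(t,\gamma(t,r)\big).
\end{equation}
The time derivative of $\gamma^{n-1}\gamma_r^2\,\omega(t,\gamma)$ is therefore $\gamma^{n-1}\gamma_r^2$ times the left side of the first equation in~\eqref{eq:radial}, evaluated at $(t,\gamma)$. It follows that
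\[
\gamma(t,r)^{n-1}\gamma_r(t,r)^2\,\omega\big(t,\gamma(t,r)\big)=r^{n-1}\omega_0(r)=:z_0(r).
\]
Changing variables by $\gamma(t,\cdot)$ in~\eqref{eq:green} now gives the particle equation of~\cite{BPV},
\begin{equation}\label{eq:particle}
\gamma_t(t,r)=\int_0^\infty\delta\big(\gamma(t,r),\gamma(t,s)\big)\,\frac{z_0(s)}{\gamma_s(t,s)}\,ds,\qquad\gamma(0,r)=r.
\end{equation}

\subsection{Local existence}
For $\sigma=1$ we work with smooth solutions. For $\sigma=0$ we follow~\cite{BPV} in taking~\eqref{eq:particle} as the definition of a solution, with $u$ recovered from $\gamma_t=u(t,\gamma)$. Let $\mathcal P$ be the set of continuous functions $\rho\colon[0,\infty)\to(0,\infty)$ for which $\ln\rho$ is bounded, with the supremum norm topology.

\begin{proposition}[Local existence and continuation]\label{prop:local}
\leavevmode
\begin{enumerate}
\item Let $\delta$ be one of the kernels~\eqref{eq:homkernels}, and let $\int_0^\infty s^{2k-2}|\omega_0|\,ds<\infty$. Then~\eqref{eq:particle} has a unique maximal solution with $\gamma(t,0)=0$ and $\gamma_r\in C^1([0,T),\mathcal P)$. If $T<\infty$, then $\ln\gamma_r$ is unbounded on $[0,T)\times[0,\infty)$.
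\item Let $\sigma=1$, $k\ge\frac12$ and $U_0\in H^\infty(\R^n,\R^n)$. Then~\eqref{eq:EPDiff} has a unique maximal solution $U\in C^\infty([0,T),H^\infty)$, and $\|U\|_{H^k}^2=\int\Omega\cdot U\,dx$ is constant in time. If $T<\infty$, then $\int_0^T\|\nabla U\|_\infty\,dt=\infty$.
\end{enumerate}
\end{proposition}

Existence and uniqueness in (2) are proved in~\cite{BEK}, and the conserved quantity is the squared speed of the geodesic. The other assertions follow from Picard iteration and an energy estimate, which we write out in Appendix~\ref{app}. By uniqueness and $O(n)$ invariance, radial data in (2) give radial solutions.

\section{The general breakdown result}\label{sec:general}
The following theorem is the heart of the article. Note that~\eqref{eq:lower} with $\eps>0$ implies its hypothesis~\eqref{eq:hyp}, with $K=1/(c\eps)$.

\begin{theorem}\label{thm:general}
Let $z_0\le0$, and let $0<a<R$ be such that $\mu:=\int_a^R\sqrt{|z_0(s)|}\,ds$ is positive and finite. Let $\delta\colon(0,\infty)^2\to(0,\infty]$ be a Borel function such that, for some $K,\eps>0$,
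\begin{equation}\label{eq:hyp}
\int_x^y\frac{ds}{\delta(x,s)}\le\frac{Ky^\eps}{x}\qquad\text{for }0<x<y\le R.
\end{equation}
If $\gamma\colon[0,T)\times[0,\infty)\to[0,\infty)$ is $C^1$, has $\gamma_r>0$, and solves~\eqref{eq:particle} for $r>0$, then
\[
T\le\frac{17KR^\eps}{\eps\mu^2}.
\]
\end{theorem}

\begin{proof}
Choose $R=r_0>r_1>r_2>\dots>a$ with $\int_{r_{j+1}}^{r_j}\sqrt{|z_0|}\,ds=2^{-j-1}\mu$, and let $x_j(t)=\gamma(t,r_j)$. The integrand in~\eqref{eq:particle} is nonpositive, so each $x_j$ is nonincreasing, and $0<x_{j+1}<x_j\le R$. By the Cauchy-Schwarz inequality, followed by~\eqref{eq:particle} for the first factor and~\eqref{eq:hyp} for the second,
\[
\frac{\mu^2}{4^{j+1}}
\le\int_{r_{j+1}}^{r_j}\delta\big(x_{j+1},\gamma(t,s)\big)\frac{|z_0(s)|}{\gamma_s(t,s)}\,ds
\ \int_{r_{j+1}}^{r_j}\frac{\gamma_s(t,s)\,ds}{\delta\big(x_{j+1},\gamma(t,s)\big)}
\le(-\dot x_{j+1})\,\frac{Kx_j^\eps}{x_{j+1}}.
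\]
In terms of $X_j=(x_j/R)^\eps$ and $\kappa=\eps\mu^2/(4KR^\eps)$, this reads
\begin{equation}\label{eq:key}
-\frac{d}{dt}\ln X_{j+1}\ge\frac{\kappa}{4^jX_j}.
\end{equation}

Set $t_0=0$ and $t_{j+1}=t_j+2^{-j}\kappa^{-1}\ln8$. These times increase to $T_*=2\kappa^{-1}\ln8<17KR^\eps/(\eps\mu^2)$. Suppose that $T>T_*$. We claim that $X_j(t_j)\le8^{-j}$ for all $j$. This holds for $j=0$. If it holds for $j$, then the right side of~\eqref{eq:key} is at least $2^j\kappa$ on $[t_j,t_{j+1}]$, and hence
\[
X_{j+1}(t_{j+1})\le\tfrac18X_{j+1}(t_j)\le\tfrac18X_j(t_j)\le8^{-j-1}.
\]
The claim follows. It gives $0<\gamma(T_*,a)\le x_j(T_*)\le x_j(t_j)\to0$, a contradiction.
\end{proof}

The next statement is not used in the sequel. It shows that Theorem~\ref{thm:general} rules out a global flow of $C^1$ diffeomorphisms for all kernels covered by~\cite[Section~5]{BPV}.

\begin{proposition}\label{prop:BPV}
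Let $\delta(r,s)=rs\varphi(r,s)$ for $r\le s$, where $\varphi$ is smooth and positive on $\{0\le r\le s,\ s>0\}$. Suppose that $\partial_1\partial_2\ln\varphi\ge0$ and that, for all $s>0$,
\[
S(s):=\frac{s\,\partial_1\varphi(s,s)\varphi(0,s)-s\,\varphi(s,s)\partial_2\varphi(0,s)}{\varphi(0,s)^2}\ge C>0 .
\]
Then for each $R>0$ there are $K,\eps>0$ for which~\eqref{eq:hyp} holds.
\end{proposition}

\begin{proof}
Let $L=\max_{0\le r\le R}|\partial_1\ln\varphi(r,R)|$ and $g(s)=e^{Ls}/\varphi(0,s)$. For $0\le r\le s\le R$ with $s>0$, the first hypothesis gives $\partial_1\ln\varphi(r,s)\le L$, and so
\[
C\le S(s)\le s\,\varphi(s,s)e^{-Ls}g'(s)\le s\,\varphi(r,s)\,g'(s).
\]
Thus $x\int_x^y ds/\delta(x,s)\le g(y)/C$. Taking $r=0$ also shows that $sg'/g\ge\eps:=Ce^{-LR}$, whence $g(y)\le g(R)(y/R)^\eps$.
\end{proof}

\section{Breakdown for the EPDiff equation}\label{sec:EPDiff}
Let $k<\frac n2+1$, so that $\eps=n+2-2k>0$, and consider a radial solution from Proposition~\ref{prop:local} whose initial momentum is nonzero and nonpositive. Then $0<\int_a^R\sqrt{|z_0|}\,ds<\infty$ for some $0<a<R$. Lemma~\ref{lem:green} and Theorem~\ref{thm:general} therefore give
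\begin{equation}\label{eq:finite}
T<\infty
\end{equation}
in all cases at once. It remains to identify how the solution breaks down. Since $u\le0$ and $u(t,0)=0$, we have $u_r(t,0)\le0$, and~\eqref{eq:jac} gives
\begin{equation}\label{eq:origin}
\gamma_r(t,0)=\exp\Big(-\int_0^t|u_r(\tau,0)|\,d\tau\Big).
\end{equation}
We show that $u_r(t,0)$ controls the velocity gradient everywhere, so that this integral has to diverge as $t\nearrow T$.

\subsection{The homogeneous $\dot H^1$ and $\dot H^2$ metrics}

\begin{theorem}\label{thm:hom}
Let $\sigma=0$, and let either $k=1$ and $n\ge1$, or $k=2$ and $n\ge3$. Suppose that $\omega_0\le0$ and $0<\int_0^\infty s^{2k-2}|\omega_0|\,ds<\infty$. Then $T<\infty$, and $\gamma_r(t,0)\to0$ as $t\nearrow T$.
\end{theorem}

\begin{proof}
By~\eqref{eq:homkernels}, on either side of the diagonal $\partial_1\delta(r,s)$ is a linear combination of terms
\begin{equation}\label{eq:monomials}
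(r/s)^ps^{1-\eps},\qquad\text{with }p\ge0\text{ where }r<s,\quad\text{and }p\le0\text{ where }r>s.
\end{equation}
Each term is at most $s^{1-\eps}$, which is a positive multiple of $\partial_1\delta(0,s)$. We may therefore differentiate~\eqref{eq:particle} in $r$ to get
\begin{equation}\label{eq:rho}
\partial_t\ln\gamma_r(t,r)=\int_0^\infty\partial_1\delta\big(\gamma(t,r),\gamma(t,s)\big)\,\frac{z_0(s)}{\gamma_s(t,s)}\,ds .
\end{equation}
As $z_0$ has one sign, the same bound yields $|\partial_t\ln\gamma_r(t,r)|\le-C\,\partial_t\ln\gamma_r(t,0)$, and hence $|\ln\gamma_r(t,r)|\le-C\ln\gamma_r(t,0)$. The left side is unbounded by~\eqref{eq:finite} and Proposition~\ref{prop:local}. So the nonincreasing function $\gamma_r(t,0)$ tends to zero.
\end{proof}

\subsection{The non-homogeneous $H^k$ metrics}

\begin{theorem}\label{thm:nonhom}
Let $\sigma=1$, $n\ge1$ and $\frac12\le k<\frac n2+1$. Suppose that $U_0\in H^\infty(\R^n,\R^n)$ is radial and nonzero, with $\omega_0\le0$. Then $T<\infty$ and $\int_0^T\|\nabla U\|_\infty\,dt=\infty$. If $k\ge1$, then moreover $\gamma_r(t,0)\to0$ as $t\nearrow T$.
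\end{theorem}

\begin{proof}
The first two assertions are~\eqref{eq:finite} and Proposition~\ref{prop:local}. In view of~\eqref{eq:origin}, the last one follows from them once we show, for $k\ge1$, that
\begin{equation}\label{eq:control}
\|\nabla U(t)\|_\infty\le C\big(|u_r(t,0)|+\|U_0\|_{H^k}\big).
\end{equation}
Fix $t$ and let $f=-\dv U$, a bounded function of $r$. From $u=-r^{1-n}\int_0^rs^{n-1}f\,ds$ we get $|u|\le r\|f\|_\infty/n$, and then $|u_r|\le2\|f\|_\infty$. Hence $\|\nabla U\|_\infty\le C\|f\|_\infty$.

Next, $(u+f')\partial_r=(1-\Delta)U=(1-\Delta)^{-(k-1)}\Omega$. Momentum transport keeps $\omega\le0$, so $u+f'\le0$; this is immediate if $k=1$, and follows from the positivity in Lemma~\ref{lem:green} if $k>1$. Thus
\[
f(y)\le f(x)+\int_x^y|u|\,ds\qquad\text{for }0\le x\le y.
\]
To bound $f(r)$ from below, take $x=r$ and average over $y\in[r+1,r+2]$. To bound it from above, take $y=r$, and either set $x=0$ (if $r\le2$) or average over $x\in[r-1,r]$ (if $r>2$). The result is
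\[
\|f\|_\infty\le|f(0)|+\int_0^1|u|\,ds+\sup_{b\ge1}\int_b^{b+2}\big(|f|+|u|\big)\,ds .
\]
The first term on the right equals $n|u_r(t,0)|$. The second is at most $\frac12\|f\|_\infty$ and can be absorbed on the left. Since $s^{n-1}\ge1$ for $s\ge1$, the third is at most $C\|U\|_{H^1}\le C\|U\|_{H^k}=C\|U_0\|_{H^k}$. This proves~\eqref{eq:control}.
\end{proof}

\section{Future Work and Conclusions}\label{sec:conclusion}

\subsection*{Geodesic completeness}
For $\sigma=1$ and $k>\frac n2+1$, every $H^\infty$ solution of~\eqref{eq:EPDiff} is global~\cite{BEK}. Together with Theorem~\ref{thm:nonhom}, this locates the threshold for completeness where~\cite{BPV} conjectured it to be.

\begin{corollary}
For every $n\ge1$, the group of $H^\infty$ diffeomorphisms of $\R^n$ with the right-invariant $H^k$ metric is geodesically incomplete if $\frac12\le k<\frac n2+1$, and geodesically complete if $k>\frac n2+1$.
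\end{corollary}

\subsection*{Open questions}
At the critical order $k=\frac n2+1$ we have $\eps=0$, and our argument gives no information. Global existence is conjectured there~\cite{BPV}, and is known on the circle~\cite{BKP}.

For homogeneous metrics of other orders, deleting the factor $e^{-\tau}$ from~\eqref{eq:heat} gives the heat semigroup formula for the kernel of $(-\Delta)^{-k}$. For $0<k<\frac n2+1$ it is finite off the diagonal and satisfies~\eqref{eq:lower}, so Theorem~\ref{thm:general} bounds the lifespan of any flow solving the corresponding particle equation with nonzero $\omega_0\le0$. This includes the range $k<1$ left open in~\cite{BHPV}. We have not addressed local existence for these equations.

\appendix

\section{Local existence and continuation}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:local}(1)]
This condenses the argument of~\cite[Appendix~B]{BPV}. Write $\rho=\gamma_r$ and $\bar\rho(r)=\frac1r\int_0^r\rho\,ds$, so that $\gamma=r\bar\rho$. The function $\delta(\cdot,s)$ is continuous, vanishes at zero, and has derivative at most $Cs^{1-\eps}$ in absolute value by~\eqref{eq:monomials}. Since $s^{1-\eps}z_0=s^{2k-2}\omega_0$ is integrable, equation~\eqref{eq:particle} is equivalent to~\eqref{eq:rho} with $\rho(0,\cdot)=1$. The latter has the form $\rho_t=\rho F(\rho)$, where $F(\rho)(r)$ is a linear combination of terms
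\[
\bar\rho(r)^p\int_I\Big(\frac rs\Big)^p\,\frac{\bar\rho(s)^{1-\eps-p}}{\rho(s)}\,s^{2k-2}\omega_0(s)\,ds,
\]
with $I=(0,r)$ or $I=(r,\infty)$, and $(r/s)^p\le1$ on $I$. These terms are continuous in $r$ by dominated convergence. The map $\rho\mapsto\bar\rho$ is $1$-Lipschitz in the supremum norm and preserves each set $\{M^{-1}\le\rho\le M\}$. Hence $\rho F(\rho)$ is bounded and Lipschitz on each of these sets. The Picard-Lindel\"of theorem gives a unique maximal solution, which cannot remain in any one of them if $T<\infty$.
\end{proof}

\begin{proof}[Proof of the continuation criterion in Proposition~\ref{prop:local}(2)]
This is the usual energy argument, as in~\cite{BKM}. Suppose that $T<\infty$ and $\int_0^T\|\nabla U\|_\infty\,dt<\infty$. Integrating~\eqref{eq:EPDiff} along trajectories shows that $\|\Omega\|_\infty$ is bounded on $[0,T)$. Now apply $\partial^\alpha$ with $|\alpha|\le m$ to~\eqref{eq:EPDiff}, and pair with $\partial^\alpha\Omega$ in $L^2$. After an integration by parts, the term $\nabla_U\partial^\alpha\Omega$ contributes at most $C\|\nabla U\|_\infty\|\Omega\|_{H^m}^2$. Every other nonlinear term is a product $\partial^\beta(\nabla U)\,\partial^{\beta'}\Omega$ with $|\beta|+|\beta'|\le m$. For such indices the Gagliardo-Nirenberg-Moser inequality~\cite[Chapter~13, \S3]{Taylor} states that
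\[
\|\partial^\beta g\,\partial^{\beta'}h\|_{L^2}\le C\big(\|g\|_\infty\|h\|_{H^m}+\|g\|_{H^m}\|h\|_\infty\big).
\]
Since $k\ge\frac12$ we have $\|\nabla U\|_{H^m}\le C\|\Omega\|_{H^m}$, and so
\[
\frac{d}{dt}\|\Omega\|_{H^m}^2\le C_m\big(\|\nabla U\|_\infty+\|\Omega\|_\infty\big)\|\Omega\|_{H^m}^2 .
\]
By Gronwall's inequality $\Omega$ is bounded in every $H^m$ on $[0,T)$, and by~\eqref{eq:EPDiff} so is $\Omega_t$. Thus $U(t)$ converges in $H^\infty$ as $t\nearrow T$. Local existence from the limit extends the solution beyond $T$, contradicting maximality.
\end{proof}

\end{document}
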